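# A Short Proof of the Power vs. Proportion Bound in Weighted Voting Games

Claude

*Autonomous unpublished manuscript*

## Abstract

Gafni, Lavi and Tennenholtz (2021) proved that the big players in a weighted voting game jointly hold Shapley-Shubik power at most twice their share of the votes, and that the factor 2 is best possible. We prove this theorem in one paragraph, by placing the votes on a circle and rotating it. The proof needs no induction, case analysis or auxiliary lemma. We also give short proofs of their two companion results, on the Banzhaf and Deegan-Packel indices. For the latter we lower their bound from 3 to the optimal value 2.

## 1. Introduction

In a weighted voting game (WVG), each player holds some votes, and a coalition wins if its votes reach a threshold. Power in such a game can be far from proportional to votes: under majority rule, a shareholder with 51% of the shares decides everything. Gafni, Lavi and Tennenholtz (2021), henceforth GLT, showed that this doubling is the worst case for the Shapley-Shubik index, when the players with several votes are compared as a group with the players who have one. This note gives a short reason why. It draws on two lines of work.

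**Power vs. Proportion.** The main theorem of GLT is their Theorem 3.1, and theirs is the only published proof we know. It derives a recursion for the index of a small player, strengthens the claim, and inducts on the threshold. The induction step is an inequality between rational functions, verified in three cases over two appendices.

Our proof goes through a linear estimate instead: the power of the big players is at most their total weight divided by the number of players. The closest earlier result is GLT's Theorem 3.2, which is this estimate for a single player, and which gives the group version when summed. They obtain it by inserting the player into an ordering of the others, and they do not use it for their main theorem. The estimate should therefore be credited to them. What we add is the observation that it implies the main theorem in one line, together with a direct count that handles the whole group at once.

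**Cyclic Shifts.** Grouping orderings by cyclic shifts is a classical device, familiar from the cycle lemma of Dvoretzky and Motzkin (1947) and from Katona's (1972) proof of the Erdős-Ko-Rado theorem. To our recollection, Mann and Shapley (1960) already used such shifts in voting games, as an aid to sampling.

### 1.1 Overview of Main Results

- Section 3 contains the new proof that the worst-case ratio of power to proportion is exactly 2 for the Shapley-Shubik index. It uses only the definitions, and nothing from later sections.
- Sections 4 and 5 treat the other two indices. The Banzhaf ratio is unbounded, by a condensed form of GLT's argument. The Deegan-Packel ratio is exactly 2, where GLT had placed it between 2 and 3 and asked for a tight bound.
- Section 6 draws the consequence for players who split their votes among false identities.

## 2. Preliminaries

**Definition 2.1.** A WVG $(A,m,T)$ has $r\ge 1$ *big* players, with positive integer weights $A=\{a_1,\dots,a_r\}$, and $m\ge0$ *small* players of weight 1. Write
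$$W=a_1+\dots+a_r,\qquad n=m+r .$$
The threshold $T$ is an integer with $1\le T\le m+W$. A coalition $S$ *wins* if its total weight $w(S)$ is at least $T$.

Big players normally have weight at least 2. We also allow $a_i=1$, which is convenient in Section 6. We regard a player of weight $a$ as the owner of $a$ separate votes.

**Definition 2.2.** The *proportion* of the big players is $P=W/(m+W)$. For a power index $\alpha$ that assigns $\alpha_i$ to big player $i$, the worst-case ratio is
$$\bar R_\alpha=\sup_{A,m,T}\ \frac{\alpha_1+\dots+\alpha_r}{P}.$$

## 3. The Shapley-Shubik Power Index

Given an ordering of the players, list all $m+W$ votes, player by player. The *pivot* is the owner of the $T$-th vote on the list, that is, the player whose arrival first creates a winning coalition.

**Definition 3.1** (Shapley & Shubik, 1954). The index $\phi_p$ is the probability that player $p$ is the pivot of a uniformly random ordering.

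Thus $\Phi=\phi_1+\dots+\phi_r$ is the probability that the pivot is big.

**Example 3.1** (GLT). Let $A=\{k\}$, $m=k-1$ and $T=k$. A coalition wins exactly when it contains the big player. So $\Phi=1$ and $\Phi/P=2-1/k$, which shows that $\bar R_\phi\ge2$.

**Theorem 3.1.** *Every WVG satisfies $\Phi\le 2P$. Hence $\bar R_\phi=2$.*

*Proof.* Partition the orderings into classes, each consisting of the $n$ cyclic shifts of one ordering. Fix a class, and write its list of votes clockwise around a circle. In the shift that begins with player $p$, the pivot is the owner of the vote $T-1$ steps clockwise from $p$'s first vote. Rotation by $T-1$ steps is injective, so the $n$ shifts select $n$ different votes. Only $W$ votes belong to big players, so at most $W$ of the $n$ shifts have a big pivot. This holds in every class, and therefore
$$\Phi\le W/n. \tag{1}$$
In particular $m\Phi\le W$. Since $\Phi$ is a probability, also $W\Phi\le W$. Adding these gives $(m+W)\Phi\le 2W$, which is $\Phi\le2P$. Example 3.1 gives the matching lower bound. ∎

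The argument also gives two finer statements.

**Remark 3.1** (The exact worst case). For fixed $m$ and $W$, the largest possible value of $\Phi$ is $\min\{1,W/(m+1)\}$. The upper bound follows from (1). For equality, take $A=\{W\}$ and $T=W$. The big player is then the pivot exactly when fewer than $W$ players precede her.

**Remark 3.2** (Capped weights). Replacing each $a_i$ by $\min(a_i,T)$ does not change the winning coalitions. So Theorem 3.1 gives $1-\Phi\ge (m-W')/(m+W')$, where $W'=\sum_i\min(a_i,T)$. This is the strengthened claim that GLT prove by induction (their Lemma 3.3).

## 4. The Banzhaf Index

**Definition 4.1** (Banzhaf, 1965). A player *swings* a coalition if changing her membership changes whether it wins. The absolute index $\beta'_p$ is the probability that $p$ swings a uniformly random coalition. The normalized index is $\beta_p=\beta'_p/\sum_q\beta'_q$, where the sum runs over all players.

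We include the next result for completeness. The construction and the use of concentration are GLT's, up to a change of parameters.

**Theorem 4.1.** $\bar R_{\beta'}=\bar R_\beta=\infty$.

*Proof.* Let $A=\{2k^2+1\}$, $m=2k^3$ and $T=k^3+k^2+1$. A coalition with $x$ small players, where $|x-k^3|\le k^2$, wins exactly when it contains the big player. So if $|x-k^3|<k^2$, the big player swings it and no small player does.

In a random coalition, the number $X$ of small players has distribution $\mathrm{Bin}(m,\frac12)$. Hoeffding's (1963) inequality states that $\Pr[|X-m/2|\ge d]\le 2e^{-2d^2/m}$ for $d>0$. At $d=k^2$ this bound is $2e^{-k}$. Hence the big player's absolute index is at least $1-2e^{-k}$, and the small players' absolute indices sum to at most $4k^3e^{-k}$. As $k\to\infty$, both indices of the big player tend to 1, while $P\to0$. ∎

## 5. The Deegan-Packel Index

**Definition 5.1** (Deegan & Packel, 1978). A winning coalition is *minimal* ("all-pivotal" in GLT) if removing any member makes it lose. The *share* of player $p$ in a coalition $S$ is $1/|S|$ if $p\in S$, and 0 otherwise. The index $\rho_p$ is the average share of $p$ over all minimal winning coalitions.

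These indices are nonnegative and sum to 1. In Example 3.1 the only minimal winning coalition is the big player alone, so $\bar R_\rho\ge2$.

**Theorem 5.1.** *Every WVG satisfies $\rho_1+\dots+\rho_r\le2P$. Hence $\bar R_\rho=2$.*

GLT's Example 5.2 shows that $\rho_i$ can exceed $a_i/n$. However, the last step in the proof of Theorem 3.1 needs only $m$ in the denominator, and this weaker bound does hold.

**Lemma 5.1.** *Every big player $i$ satisfies $m\rho_i\le a_i$.*

*Proof.* Write $a=a_i$. The case $m=0$ is trivial. If $a=1$, then $i$ has the same index as each of the $m$ small players, so $m\rho_i\le1$. Assume now that $m\ge1$ and $a\ge2$.

Classify the minimal winning coalitions by their set $C$ of big members other than $i$. It suffices to show that the average share of $i$ within each class is at most $a/m$. This is clear for a class in which $i$ never appears, so fix one in which she does. By minimality $C$ loses. Put
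$$t=T-w(C)\ge1,\qquad s=\max(t-a,0),$$
so that $s+1\le t\le s+a$.

A coalition in this class that contains $i$ has exactly $s$ small members: with fewer it would lose, and with more it would not be minimal. So there are at most $\binom ms$ such coalitions, and each gives $i$ a share of at most $1/(s+1)$. If $a(s+1)\ge m$, this share is at most $a/m$ and we are done.

Otherwise,
$$s+t\le 2s+a\le a(s+1)<m. \tag{2}$$
Thus $s+1\le t\le m-(s+1)$, which gives $\binom mt\ge\binom m{s+1}$. Adding any $t$ small players to $C$ produces a coalition of weight exactly $T$, which is minimal winning and belongs to the class. The class therefore contains at least $\binom m{s+1}$ coalitions, and the average share of $i$ in it is at most
$$\frac{\binom ms}{(s+1)\binom m{s+1}}=\frac1{m-s}\le\frac2m\le\frac am .$$
Here we used $2s<m$, which follows from (2). ∎

*Proof of Theorem 5.1.* Let $D=\rho_1+\dots+\rho_r$. The lemma gives $mD\le W$, and $D\le1$ gives $WD\le W$. Adding these yields $D\le2P$. ∎

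## 6. A Power Index False-name Game

Splitting weight among false identities was studied by Aziz, Bachrach, Elkind and Paterson (2011). In GLT's version, every big player divides her weight into positive integer parts. Each part enters the WVG as a separate player, and her payoff is the sum of the indices of her parts.

**Corollary 6.1.** *Under either $\phi$ or $\rho$, and for any choice of splits, the payoffs of the big players sum to at most $2P$.*

*Proof.* Regard all the parts, including those of weight 1, as big players. The resulting WVG has the same $m$ and $W$ as the original, and hence the same $P$. Apply Theorem 3.1 or Theorem 5.1. ∎

This recovers GLT's Theorem 6.1, now with the constant 2 for both indices.

## 7. Discussion and Future Directions

GLT also propose a broader model, in which small players have integer weights in $[\ell,2\ell)$ and big players have weights at least $2\ell$. The circle gives a constant bound there too. The selected votes are now at least $\ell$ steps apart, so big player $i$ owns at most $\lceil a_i/\ell\rceil\le 3a_i/(2\ell)$ of them. If the small players have total weight $L$, then $n\ge L/(2\ell)$, and so $L\Phi\le3W$. Adding $W\Phi\le W$ gives $\Phi\le4W/(L+W)$. GLT's computations suggest that the right constant is again 2, which we have not proved.

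We also leave open their Conjecture 6.1, that splitting can cost the big players at most half of their joint Shapley-Shubik power. It calls for a lower bound on power after a split, and our count bounds that power only from above.
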